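\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-1}

\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eref}[1]{Eq.~\eqref{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tQ}{\tilde{Q}}

\begin{document}

\title{The surface-attached globule and the adsorption boundary for lattice polymers in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a polymer of $n$ monomers on the simple cubic lattice with bulk weight $\omega$ and surface weight $\kappa$. The polymer is a trail in which each return to an occupied site has weight $\tau$, so that $\tau=0$ is the self-avoiding walk (SAW). For every $\tau>0$ and large $\omega$ we prove that the adsorption boundary $\kappa_c$ is of order $\omega$, and that the number of surface contacts is of order $n^{2/3}$ for all $\kappa$ between a constant and $\kappa_c$. This establishes a surface-attached globule phase, with the exponent $\phi$ jumping from $2/3$ to $1$ exactly on the boundary. We also find the low-temperature surface free energy and contact amplitude. For SAWs we prove at every $\omega\ge1$ that $\phi$ jumps on the boundary, from at most $5/6$ to $1$, and that $\phi\le2/3$ below it if the polymer is dense. The matching lower bound for SAWs is not proved.
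\end{abstract}

\maketitle

\section{Introduction}

A polymer in a poor solvent near an attractive surface is subject to two competing effects. The surface spreads the chain into a film, while the solvent draws it into a globule. The usual lattice model is the self-avoiding walk (SAW), with a Boltzmann weight $\kappa$ for each monomer in the surface and $\omega$ for each nearest-neighbor contact. Its phases are told apart by the order parameter
\begin{equation}
u_n=\frac{\langle a\rangle}{n}\sim n^{\phi-1},
\end{equation}
where $a$ counts surface contacts and $n$ is the chain length. A desorbed chain has $\phi=0$ and an adsorbed chain has $\phi=1$. Between them, exact enumeration \cite{Singh2001,Rajesh2002} and simulation \cite{Owczarek2007} indicate a surface-attached globule (SAG), a droplet resting on the surface with $\phi=2/3$.

Bradly, Owczarek and Prellberg \cite{Bradly2019} located the boundary between the SAG and the adsorbed phase by simulating SAWs of up to 1024 steps. It lies near the line on which the two interaction energies are equal, as a zero-temperature argument also suggests \cite{Rajesh2002}. Their data are consistent with $\phi=2/3$ on one side and $\phi=1$ on the other, and they concluded that $\phi$ changes only at phase boundaries.

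Rigorous results are more limited. The adsorption transition is known to exist for noninteracting SAWs \cite{Hammersley1982} and for interacting polygons \cite{Tesi1996,Vrbova1996,Rensburg1998}, but these free-energy arguments do not detect a number of contacts that is $o(n)$. Surface transitions inside the collapsed phase have been proved for partially directed walks in two dimensions \cite{Legrand2020,Angot2025}. Collapse without a surface has recently been proved for a partially directed walk in three dimensions \cite{Hollander2026}. Condensation is also known for random walks penalized by the boundary of their range \cite{Berestycki2013,Biskup2016}, which have no excluded volume. We know of no earlier proof of a SAG phase for an undirected three-dimensional polymer.

In this article we prove the picture of Ref.~\cite{Bradly2019} at low temperature for lattice trails with any nonzero weight for revisiting a site. For SAWs, where that weight is zero, we prove that $\phi$ is discontinuous on the adsorption boundary for every attractive bulk interaction.

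\section{Model and phase diagram}

A \emph{chain} of $n\ge2$ monomers is a nearest-neighbor walk $(x_1,\dots,x_n)$ on $\ZZ^3$ that uses no edge twice. Let $A$ be its set of sites and $d=n-|A|$ the number of revisits. For any set $U$ write $\partial U$ for the set of edges with exactly one endpoint in $U$. Then $p=|\partial A|$ is the exposed area of the chain, and we give the chain the weight
\begin{equation}
w=\tau^{d}\,\omega^{-p/2},\qquad 0\le\tau\le1,\quad \omega\ge1 .
\end{equation}
Let $\HH$ be the half-space of sites of nonnegative height (third coordinate), and let $a$ be the number of sites of $A$ at height zero. With $\alpha=\ln\kappa$ and $\beta=\ln\omega$, the partition function is
\begin{equation}
Z_n(\alpha)=\sum w\,e^{\alpha a},
\end{equation}
summed over chains in $\HH$ that start at the origin.

When $\tau=0$, ``chain'' will mean SAW. A SAW has $m=2n+1-p/2$ bulk contacts, so its weight is $\kappa^a\omega^m$ up to a factor depending only on $n$ and $\omega$. This is the model of Ref.~\cite{Bradly2019}, whose energy ratio is $s=\beta/\alpha$. For $\tau>0$ the chain is a trail with nearest-neighbor attraction, similar to that of Ref.~\cite{Bedini2012}.

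We will see that $f(\alpha)=\lim n^{-1}\ln Z_n(\alpha)$ exists. Put $f_0=f(0)$ and define the adsorption boundary by
\begin{equation}
\alpha_c=\ln\kappa_c=\sup\{\alpha: f(\alpha)=f_0\}.
\end{equation}
The surface free energy will be expressed through
\begin{equation}
\sigma(\beta,\alpha)=3\beta^{2/3}(\beta-\alpha)^{1/3}.
\end{equation}
This is the least energy of a box of unit volume resting on the surface, as in Winterbottom's construction \cite{Winterbottom1967}.

\begin{theorem}\label{thm:trail}
There is an absolute constant $C_0$ such that the following hold when $0<\tau\le1$, $\Delta=C_0[1+\ln(1/\tau)]$ and $\beta\ge10\Delta$.

(a) The boundary satisfies $e^{-\Delta}\omega\le\kappa_c\le5\omega$.

(b) The mean $\langle a\rangle$ is bounded for $\alpha<0$, of order $n^{2/3}$ for $7\Delta\le\alpha<\alpha_c$, and of order $n$ for $\alpha>\alpha_c$. In the middle range, $a/n^{2/3}$ lies between two positive constants with probability at least $1-e^{-cn^{2/3}}$ for some $c>0$ and all large $n$.

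(c) There is a density $\rho=\rho(\tau,\beta)$, with $1-2/\beta\le\rho\le\min\{3,1+5/\ln(1/\tau)\}$, such that for $0\le\alpha\le\beta-\Delta$ every limit point of
\[
\frac{nf_0-\ln Z_n(\alpha)}{(n/\rho)^{2/3}}
\]
lies between $\sigma(\beta-\Delta,\alpha)$ and $\sigma(\beta+\Delta,\alpha)$.

(d) Fix $s>1$ and let $\alpha=\beta/s$. If $\beta/\Delta$ is large enough, then with probability tending to one as $n\to\infty$,
\begin{equation}
a=\left[\frac{n}{\rho\,(1-1/s)}\right]^{2/3}\left[1+O\big(\sqrt{\Delta/\beta}\big)\right],
\end{equation}
where the implied constant depends only on $s$.
\end{theorem}

At fixed $\tau$, the boundary therefore reaches zero temperature at $s=1$, with a correction at most linear in the temperature. The value $\phi=2/3$ persists all the way to it.

For SAWs, let $\Xi_L(t)$ be the sum of $e^{(t-f_0)n}w$ over walks of any length in a cube of side $L$. We call the polymer \emph{dense} at $\omega$ if there is $\rho_0>0$ with
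\begin{equation}\label{eq:dense}
\limsup_{L\to\infty}L^{-3}\ln\Xi_L(t)\ge\rho_0t,\qquad 0<t\le1 .
\end{equation}
This says that a confined chain keeps a positive density as its fugacity decreases to the critical value, as is expected throughout the collapsed phase.

\begin{theorem}\label{thm:saw}
Let $\tau=0$ and $\omega\ge1$. Then $1\le\kappa_c\le5\omega$, and $\langle a\rangle$ is of order $n$ for $\kappa>\kappa_c$. For every $\kappa<\kappa_c$,
\[
\langle a\rangle=O(n^{5/6}\ln n).
\]
If the polymer is dense at $\omega$, this improves to $O(n^{2/3}\ln n)$.
\end{theorem}

\section{Proofs and Results}

We first show that defects in a chain can be repaired locally. This gives concatenation inequalities and Theorem~\ref{thm:saw}. For $\tau>0$ the repair creates no vacancies, which lets us compute the surface tension and prove Theorem~\ref{thm:trail}.

\subsection{Local repair}

A family of edge-disjoint trails is described by the \emph{state} of each site, meaning its used edges and how they are paired. An unpaired edge marks an end. A closed trail has as many monomers as edges. We tile $\ZZ^3$, and hence $\HH$, with \emph{blocks} of $2\times2\times2$ sites. The first lemma rests on the fact that the cube graph is collapsible in the sense of Catlin \cite{Catlin1988}.

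\begin{lemma}\label{lem:complete}
Let $S$ be a finite union of blocks, and let consistent states be given outside $S$. Let $O\subset S$ be such that, for each component $S'$ of $S$, the number of used edges entering $S'$ has the parity of $|O\cap S'|$. Then states can be chosen on $S$ so that all of $S$ is occupied, the ends in $S$ are the sites of $O$, and a closed trail that meets a component of $S$ is the only trail to meet it.
\end{lemma}

\begin{proof}
We first claim that any even set of vertices of a cube is the set of odd-degree vertices of an edge set whose removal leaves the cube connected. The vertices split a Hamiltonian cycle into arcs. Taking alternate arcs gives two complementary edge sets with the required degrees. The only cuts of the cube with fewer than four edges are vertex stars, which do not lie in the cycle. So the smaller set will do unless both sets are cuts with four edges. In that case their symmetric difference, the cycle, would be a cut. This is impossible, since the only cut containing the cycle has all twelve edges. The claim follows. Passing to complements, any even set is also the set of odd-degree vertices of a connected spanning subgraph.

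Take a spanning tree on the blocks of each component. Between blocks adjacent in the tree, use one or two of the four connecting edges. Working from the leaves inward, we can arrange that the number of used edges leaving each block has the parity of its number of sites in $O$. In each block, now choose a connected spanning subgraph that makes the total degree odd exactly on $O$.

Pair the edges at each site of $S$, leaving one unpaired at sites of $O$. Whenever a closed trail shares a site of $S$ with another trail, change the pairing there to merge them. Since the used edges connect each component, the last assertion holds when no more merging is possible.
\end{proof}

In particular, suppose that there are at most two ends, that every strand outside $S$ reaches $S$, and that these strands link all components of $S$. Then the result is a single trail. The lemma also holds on a torus of even side.

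\begin{lemma}\label{lem:repair}
There is an absolute constant $R$ with the following property. Let $\gamma$ be a nearest-neighbor walk in $\HH$, either closed or starting at the origin. Let $S\subset\HH$ be a finite nonempty union of blocks that contains any ends of $\gamma$, and each of whose components is visited by $\gamma$. Suppose that no edge with an endpoint outside $S$ is used twice and, if $\tau=0$, that no site outside $S$ is visited twice. Then there is a chain in $\HH$, closed or open as $\gamma$ is, that agrees with $\gamma$ at distance more than $R$ from $S$. If open, it starts in the surface within distance $R$ of the origin.
\end{lemma}

\begin{proof}
For $\tau>0$ apply Lemma~\ref{lem:complete}, with $O$ the set of ends of $\gamma$. If the two ends coincide, take $O$ empty and then open the resulting closed trail at the origin.

For $\tau=0$ we work with unions of disjoint paths, deleting any site that is left without edges. A \emph{move} replaces a chosen end $v$ by a possibly empty set of ends in $v+D$, for a finite set $D$. It creates no other end and no cycle, and changes nothing beyond a bounded distance from $v$. We use three moves and their images under the lattice symmetries. The first is the familiar rotation or backbite move \cite{Posa1976,Mansfield1982}. Write $v_i=v+e_i$.

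\emph{Axis move.} If $vv_1$ is an edge, delete it. Otherwise add it. If $v_1$ was on the path of $v$, delete the old edge at $v_1$ that leads toward $v$. If it was an interior site of another path, delete either old edge at $v_1$. Here $D=\{e_1,2e_1,e_1\pm e_2,e_1\pm e_3\}$.

\emph{Edge move.} If $vv_1$ or $vv_2$ is an edge, delete it. Otherwise delete all edges at $v_1$ and $v_2$ except any joining $v_1$ to $v_1-e_2$ or $v_2$ to $v_2-e_1$. Both sites now have degree at most one, and at most one of them is on the path of $v$. Join $v$ to the other. Here $D$ consists of $e_1+e_2$ and of $e_i$, $2e_i$, $e_i\pm e_3$ for $i=1,2$.

\emph{Diagonal move.} Define the level of a site as the sum of its coordinates minus that of $v$. We remove the end $v$ while creating ends only at positive levels. First delete all edges between levels 1 and 2 within distance 10 of $v$. Call a nearby end at level 0 \emph{free} if its edge goes up, or if one of its three upper neighbors is vacant or is an end of another path. A free end is removed by deleting or adding one edge. If an end is not free, each of its upper neighbors is either the other end of its path or a \emph{peak}, joined to both of its remaining lower neighbors. Suppose that $v$ is not free. There are two cases.

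(i) One upper neighbor, say $v_1$, is the other end of the path. By symmetry its edge goes to $v'=v_1-e_2$. Replace $v_1v'$ by $vv_1$. If $v'$ is now free we are done. Otherwise $v'+e_3$ and $v_3$ are both peaks, and both are joined to $u=v_3-e_2$. Undo the replacement and delete $u$. Now $v_1$ and $v_3$ are both ends, and we join $v$ to one that is not on its path.

(ii) All three upper neighbors are peaks. If any of them lies on the path from $v$, choose the labels so that $v_3$ is met first. Make the axis move along $e_3$. By symmetry the end passes to $v'=v_3-e_1$. We are done if $v'$ disappears, is free, or falls under case (i). Otherwise $z=v'+e_2$ is a peak, and both $z$ and $v_2$ are joined to $u=v_2-e_1$. Undo the axis move and delete $u$. We can then join $v$ to $v_2$, unless the path from $v$ originally met $v_3,v_2,u,z$ in this order. In that event repeat the axis move, which reverses only the part of the path before $v_3$. The path from $v'$ now ends at $v_2$, so we can join $v'$ to $z$.

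Let $\theta$ be a unit vector, where by symmetry $\theta_1\ge\theta_2\ge\theta_3\ge0$. Its inner product with every element of $D$ is positive for the axis move if $\theta_1>\theta_2$, for the edge move if $\theta_1=\theta_2>\theta_3$, and for the diagonal move otherwise. By compactness we can achieve a fixed positive inner product for every $\theta$. Hence there is $R_0$ such that an end at Euclidean distance more than $R_0$ from a site $y$ can be replaced by ends strictly closer to $y$. Repeating this brings all of its descendants within $R_0$ of $y$. By shifting $y$ one step at a time, we can thus \emph{lead} ends along any lattice path, changing nothing beyond a fixed distance from that path.

Now suppose that all ends, except perhaps one, lie in a connected set $G\subset\HH$. Upward axis moves raise those in $G$ to a large fixed height. Lead them along a raised copy of $G$ to any chosen point $y$ of that copy. Next, empty a cube of large fixed side that has $y$ at the center of a vertical face, and lead the new ends along the surface of the cube to $y$. The ends within $R_0$ of $y$ are bounded in number independently of the size of the cube. The cube is still vacant beyond a fixed depth, and axis moves bring these ends to the first vacant plane.

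While two of these ends belong to different paths, choose such a pair at least $\ell^1$ distance. Advance all the ends by one plane, and join that pair by a shortest path in the new plane. By minimality this path meets no other end. After a bounded number of steps a single path remains. If both of its ends are in the cube, we may close it in the same way. All changes lie within a fixed distance $R_1$ of $G$.

Finally, delete repeated visits from $\gamma$, and bridge the resulting gaps by virtual edges. If $\gamma$ is open, also join its two ends by a virtual edge. This gives one cycle. Treat the components $G$ of the $2R_1$-neighborhood of $S$ in turn, leaving those that contain ends of $\gamma$ until last and the one containing the origin until the very last. For each $G$ that contains endpoints of virtual edges, remove those edges and carry out the procedure above. Close the path each time until an end of $\gamma$ is reached. The remaining virtual edges are too far away to be altered, and count as ordinary edges when deciding which sites share a path. In the open case, choose the last $y$ above the origin and bring one end to the surface by downward axis moves. If at any stage the whole configuration disappears, it lay close to $S$, and a chain of bounded length will do.
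\end{proof}

We apply Lemma~\ref{lem:repair} to several pieces joined by connecting walks inside $S$, where $S$ contains all sites shared by different pieces. Let $I$ be $|S|$ plus the number of visits of the pieces to $S$. The values of $n$, $d$ and $a$ for the result differ from their sums over the pieces by $O(I)$, and $p$ exceeds its sum by at most $O(I)$. The pieces can be recovered from the result, the set $S$, and their old states near $S$. If the number of pieces and all coordinates are bounded by a power of $N$, this information has $N^{O(I)}$ possible values. An open result is translated so that it starts at the origin.

\subsection{Concatenation}

In this subsection and the next, positive constants $c,C$ may depend on $\tau$, $\alpha$ and $\beta$. First,
\begin{equation}\label{eq:step}
c\le Z_{n+1}/Z_n\le C .
\end{equation}
The upper bound follows by deleting the last step. For the lower bound, choose a highest site of the chain by a fixed rule. If it has a horizontal edge, replace that edge by a detour one level up. Otherwise it is the final site, and we add two upward steps. This injection gives $Z_{n+2}\ge cZ_n$, and the upper bound then gives $Z_{n+1}\ge cZ_n$.

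Let $Z_n^P$ be the part of $Z_n$ from chains with at most $P$ sites in each horizontal plane, and put $Z_0=1$.

\begin{lemma}\label{lem:concat}
Let $J\ge2$ be even, let $j=0$ or $j\ge2$, and put $N=Jn+j$. For integers $1\le r\le N$,
\[
(Z_n^P)^JZ_j\le Z_N\exp\!\left[CJ\left(r+\frac{NP}{r^2}\right)\ln N\right].
\]
\end{lemma}

\begin{proof}
At the cost of a factor $n^J$, we may suppose that the first $J$ chains end at a common height. Traverse them alternately forward and backward, and finish with the chain of length $j$. Translate each horizontally so that it begins at the point where the previous one finished, plus an independent uniform offset in a square of side $r$.

A site of one chain shares a block with an expected number at most $8P/r^2$ of sites of any given earlier chain. We can therefore choose offsets for which there are at most $8JNP/r^2$ such pairs in all. Let $S$ consist of the blocks containing these pairs, the connecting walks and the two ends. Then $I\le CJ(r+NP/r^2)$. Apply Lemma~\ref{lem:repair}, and correct the length using \eref{eq:step}.
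\end{proof}

Taking $J=2$, $P=n$ and $r=\lceil N^{2/3}\rceil$ gives
\begin{equation}\label{eq:double}
Z_n^2Z_j\le Z_N\,e^{CN^{2/3}\ln N}.
\end{equation}
Let $f$ and $f_-$ be the upper and lower limits of $n^{-1}\ln Z_n$. The errors from repeated doubling with $j=0$ are summable, as in Ref.~\cite{deBruijn1952}, so
\begin{equation}\label{eq:upper}
\ln Z_n(\alpha)\le nf(\alpha)+Cn^{2/3}\ln n .
\end{equation}
Doubling also shows that, for any $\eta>0$, there is $n_0$ with $\ln Z_n\ge n(f-\eta)$ for all $n=2^in_0$. For large $N$, choose such an $n$ with $2n\le N-2<4n$. Then \eref{eq:double} gives $f_-\ge(f+f_-)/2-\eta$. Hence the limit $f(\alpha)$ exists. It is convex and nondecreasing.

Raising a chain by one level and adding the origin \cite{Hammersley1982} shows, with \eref{eq:step}, that $Z_n(\alpha)\ge cZ_n(0)$. Thus $\alpha_c\ge0$. A SAW filling a nearly square region of the surface has $p=2n+O(\sqrt n)$, so $f(\alpha)\ge\alpha-\beta$. Since $f_0\le\ln5$, we get $\kappa_c\le5\omega$. By continuity, $f(\alpha_c)=f_0$.

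All our bounds on contacts come from
\begin{equation}\label{eq:tails}
\begin{aligned}
\PP_\alpha(a\ge j)&\le e^{-(\alpha'-\alpha)j}\,Z_n(\alpha')/Z_n(\alpha),&&\alpha'>\alpha,\\
\PP_\alpha(a\le j)&\le e^{(\alpha-\alpha')j}\,Z_n(\alpha')/Z_n(\alpha),&&\alpha'<\alpha .
\end{aligned}
\end{equation}
With $\alpha'=0$ these show that $\langle a\rangle$ is bounded for $\alpha<0$ and of order $n$ for $\alpha>\alpha_c$.

For lower bounds on $Z_n$ we use closed chains. Let $Q_k$ be the total weight $w$ of closed chains with $k$ monomers, counted up to translation. For a fixed real $h$, write $\tZ_n=e^{hn}Z_n$ and $\tQ_k=e^{hk}Q_k$.

\begin{lemma}\label{lem:fill}
Let $\psi(K)$ be a constant times $K^{-1/3}$ or $K^{-1/6}\ln K$. Suppose that for every large $K$ some $k\in[K^{1/2},K]$ has $\tQ_k\ge e^{-k\psi(K)}$. Then for $K\ge1$,
\[
\ln\tZ_{n+K}\ge\ln\tZ_n-C\big[K\psi(K)+K^{1/2}\ln(n+K)\big].
\]
\end{lemma}

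\begin{proof}
Place a closed chain with a lowest site directly above a highest site of an open chain. Lemma~\ref{lem:repair} joins them with bounded $I$, so $Z_{n+k}\ge Z_nQ_k(n+k)^{-C}$ by \eref{eq:step}. Attaching $\lfloor K/k\rfloor\le K^{1/2}$ closed chains leaves fewer than $K/2$ monomers to add. Repeat until the remainder is bounded, and then use \eref{eq:step}.
\end{proof}

\subsection{Self-avoiding walks}

We now complete the proof of Theorem~\ref{thm:saw}, taking $\tau=0$ and $h=-f_0$. It suffices to verify the hypothesis of Lemma~\ref{lem:fill} with $\psi=CK^{-1/6}\ln K$ in general, and with $\psi=CK^{-1/3}$ in the dense case. Indeed, this bounds $\ln\tZ_n(\alpha)$ below by $-Cn^{5/6}\ln n$ or $-Cn^{2/3}$ respectively. The theorem then follows from \eref{eq:upper} and \eref{eq:tails} with $\alpha'=\alpha_c$.

Fix a large $K$ and take a SAW with $N\gg K$ monomers. Divide space into cubic cells of side $r=\lfloor K^{1/3}/2\rfloor$, and call the outermost layer of a cell its \emph{rim}. Some shift of the grid puts at most $6N/r$ monomers on rims. List the visited cells in order of first visit. Split this list into consecutive groups, closing a group once it has $K/4$ monomers or $K^{2/3}$ rim monomers. There are $J\le CN/K$ groups. Each has at most $K/2$ monomers, and at most $CK^{2/3}$ rim monomers, cells and paths.

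Translate the cells of one group independently and uniformly within a cube of side $\ell=\lceil K^{7/18}\rceil$. For some choice of translations, at most $8K^2/\ell^3\le8K^{5/6}$ pairs of monomers from different cells share a block.

Any $q$ sites in a cube of side $O(\ell)$ lie in a connected set of $O(\ell q^{2/3})$ sites. To see this, join each of them to a grid of lines with spacing about $\ell q^{-1/3}$. The ends of the paths therefore lie in a connected set of $O(\ell K^{4/9})=O(K^{5/6})$ sites. We link the paths through this set into a closed walk and apply Lemma~\ref{lem:repair} with $I=O(K^{5/6})$. The result is a polygon with at most $K$ monomers.

The original walk is recovered from the $J$ polygons and $K^{O(K^{5/6})}$ choices per group. These record the repairs, the translations, and the cell and exit edge of each path end. The walk can then be traced, because each newly entered cell is the next one in the list. Cutting the walk into cells adds $O(N/r)$ to the total exposed area. Consequently
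\[
\tZ_N(0)\le\sum_{J\le CN/K}e^{CNK^{-1/6}\ln K}\sum_{k_1,\dots,k_J}\ \prod_{i=1}^J\tQ_{k_i},
\]
where each $k_i\le K$ and $\sum_ik_i\ge N(1-CK^{-1/6})$.

Suppose that $\tQ_k<e^{-k\psi}$ for all $k\in[K^{5/6},K]$, where $\psi=C'K^{-1/6}\ln K$. Since $\tQ_k\le C^k$, we then have $\tQ_k\le\exp(-k\psi+CK^{5/6})$ for all $k\le K$. For a large constant $C'$ this makes $\tZ_N(0)$ exponentially small in $N$, contradicting the definition of $f_0$. This proves the general case.

In the dense case, cut a large cube into cells of side $\ell=\lfloor(K/2)^{1/3}\rfloor$. Let $Y$ be the sum of $e^{(t-f_0)n}w$ over the possible contents of a cell, with their exit edges, when the cell contains no end of the walk. Cutting costs at most $e^{C\ell^2}$ per cell, so \eref{eq:dense} gives $\ln Y\ge\rho_0t\ell^3-C\ell^2$.

Link the paths in a cell along its rim and apply Lemma~\ref{lem:repair}, with $S$ the blocks meeting the rim. As $S$ is fixed, this map is at most $e^{C\ell^2}$ to one, and
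\[
\sum_{k\le K}\tQ_ke^{tk}\ge\exp(\rho_0t\ell^3-C\ell^2).
\]
Take $t=C'/\ell$ with $C'$ large. Some $k\le K$ then has $\tQ_ke^{tk}\ge e^{\ell^2}$. This forces $k\ge c\ell^2\ge K^{1/2}$ and gives $\tQ_k\ge e^{-tk}$, as required. \qed

\subsection{Surface tension of the globule}

From now on $\tau>0$. Put $b=\beta/2$, $\delta=1/b$ and $\lambda=1+\ln(1/\tau)$. In this subsection $C,C_1,C_2$ are absolute constants, while $C_b$ may depend on $b$ and $\tau$. We assume that $b/\lambda$ exceeds a large absolute constant.

We first define a reference liquid. On a torus of even side $L$, consider families of edge-disjoint closed trails, each with at least $K$ monomers. For a probability measure $\nu$ on these families, with Shannon entropy $\Ent(\nu)$, set
\begin{equation}
\Phi(\nu)=\Ent(\nu)+\EE_\nu[hn+d\ln\tau-bp].
\end{equation}
Let $\Phi_{L,K}(h)$ be the maximum of $\Phi$ over measures with at most $\delta L^3$ vacant sites on average. By concavity it is attained by a translation-invariant measure. Define
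\[
g_K(h)=\limsup_{L\to\infty}L^{-3}\Phi_{L,K}(h),\qquad g(h)=\inf_Kg_K(h).
\]

Since $g_K$ is nonincreasing in $K$, the function $g$ is convex, with slopes in $[1-\delta,3]$. A Hamiltonian cycle gives $g(0)\ge0$. Each site has 76 possible states, so $g(h)\le\ln76+h/2$ for $h\le0$. Hence $g$ has a unique zero $h_*\in[-9,0]$. We define $\rho$ to be the right derivative of $g$ at $h_*$. At $h=\ln(1/\tau)$ we have $g(h)\le\ln76+h$, and convexity gives the bounds on $\rho$ in Theorem~\ref{thm:trail}(c). Below we take $h\in[h_*,h_*+1]$, so that $g(h)\ge0$.

A family contains at most $3L^3/K$ trails. For large $L$, a grid as in the previous subsection gives a connected union of blocks $S$ that meets them all, contains the origin, and has $L\le|S|\le CL^3K^{-2/3}$. There are at most $\exp(CL^3K^{-2/3})$ such sets. Lemma~\ref{lem:complete} produces one trail with at least $L$ monomers and no new vacancies. It follows that
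\begin{equation}\label{eq:rate}
g_K(h)\le g(h)+C_bK^{-2/3}.
\end{equation}

We also use Shearer's inequality \cite{Chung1986}: if a collection of sets covers each site $j$ times, their marginal entropies sum to at least $j\Ent(\nu)$. Apply this to the translates of a set $U$. If $\zeta$ has a translation-invariant law $\nu$, then
\begin{equation}\label{eq:shearer}
\Ent(\zeta|_U)\ge|U|\,\Ent(\nu)/L^3 .
\end{equation}

Next we introduce contours, in the manner of the Peierls argument. For a chain with site set $A$, call the infinite component of $\ZZ^3\setminus A$ the \emph{exterior} and the finite components \emph{holes}. Say that two edges are linked if an endpoint of one and an endpoint of the other lie in a common unit cube. A \emph{contour} is a connected component of $\partial A$ under this relation.

If a finite set and its complement are both connected, its edge boundary is connected through plaquettes \cite{Timar2013}. So the boundary of the exterior, and that of each hole, lies in a single contour. Let $V$ be the complement of the exterior and of those holes whose boundaries lie in the same contour as that of the exterior. Then $V\supset A$, and $\partial V$ is this outer contour.

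Let $P_1,P_2,P_3$ be the areas of the projections of $V$ along the axes. Counting boundary edges along lines, and using the Loomis--Whitney inequality \cite{Loomis1949}, gives
\begin{equation}\label{eq:LW}
|\partial V|\ge2(P_1+P_2+P_3),\qquad P_1P_2P_3\ge|V|^2 .
\end{equation}
These hold for any finite set. In particular a set with $q$ boundary edges has volume at most $q^{3/2}$. Since $|A|\ge n/4$, we also have $|\partial V|\ge n^{2/3}$.

\begin{lemma}\label{lem:tension}
For all large $n$ and all $h\in[h_*,h_*+1]$,
\[
\sum e^{hn}w\,\exp\!\big[(b-C_1\lambda)|\partial V|-g(h)|V|\big]\le1,
\]
where the sum is over chains in $\ZZ^3$ with $n$ monomers that start at the origin.
\end{lemma}

\begin{proof}
The idea is to immerse the chain in the reference liquid. This removes the energy of its surface, yet cannot improve on the maximum $\Phi_{L,K}$.

\emph{Choice of region.} Let $N_q$ be the number of inner contours with $q$ edges. Call $q$ \emph{frequent} if $N_q\ge ne^{-bq/2}$. Let $M$ be $V$ with the holes of all inner contours of frequent size removed. Then $A\subset M\subset V$, and $\partial M$ is a union of whole contours. Moreover,
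\[
|M\setminus A|\le n\sum_{q\ge6}q^{3/2}e^{-bq/2}\le\delta|A| ,
\]
so $|M|\le2n$. Fix $M$ and the final site $y$ of the chain. Let $W$ be the sum of $e^{hn}w\,e^{b|\partial M|}$ over chains with these data. We claim that
\begin{equation}\label{eq:insert}
\ln W\le g(h)|V|+C\lambda|\partial M| .
\end{equation}

\emph{Immersion.} Sample a chain $\gamma$ with probability proportional to its term in $W$. Independently, sample $\zeta$ from a translation-invariant maximizer $\nu$ with $K=\lceil n/4\rceil$ and $L$ large. Use the states of $\gamma$ on $M$ and those of $\zeta$ outside $M$.

Let $S$ consist of the blocks containing an endpoint of an edge of $\partial M$, and the blocks along fixed shortest paths from the origin and from $y$ to the exterior. These paths have length at most $C|\partial M|^{1/2}$, by the volume bound after \eref{eq:LW}. The set $S$ is not random, and $|S|\le C|\partial M|$.

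Let $U$ be a component of the complement of $M$. The blocks containing endpoints of $\partial U$ form a connected set. Any other block of $S$ that meets $U$ lies on one of the two paths, which then crosses $\partial U$. Thus $S\cap U$ lies in a single component of $S$. The closed trails of $\zeta$ use an even number of edges between $U\setminus S$ and $S$. Also, both ends of $\gamma$ lie in the same component of $S$. So Lemma~\ref{lem:complete} applies with $O$ empty.

Every component of $S$ meets $\gamma$, so all strands that reach $S$ merge into one closed trail. It covers $A$ and therefore has at least $K$ monomers. The trails of $\zeta$ that avoid $S$ are either kept whole or erased. The mean number of vacancies is at most $\delta|M|+\delta(L^3-|M|)$. The law $\nu'$ of the new family is therefore admissible.

Put $\chi=1-|M|/L^3$. Only states on $S$ were overwritten, so \eref{eq:shearer} gives
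\[
\Ent(\nu')\ge\chi\Ent(\nu)+\Ent(\gamma)-C|S| .
\]
The term $hn+d\ln\tau$ is a sum over sites. Its new mean is within $C\lambda|S|$ of $\chi$ times its mean under $\nu$ plus its mean for $\gamma$.

It remains to bound the exposed area. The edges of $\partial M$ are no longer exposed, and filling a vacant site exposes at most six edges. Each site of $S\setminus M$ was vacant with probability at most $\delta$. A block containing an endpoint of $\partial M$ had no vacant site in $M$, since the boundary of that site's hole would then be linked to $\partial M$. Hence
\[
\EE_{\nu'}p\le\chi\EE_\nu p+\EE\,p(\gamma)-|\partial M|+6\delta|S|+C|\partial M|^{1/2}.
\]

Adding these estimates and using $b\delta=1$, we find
\[
\Phi_{L,K}\ge\Phi(\nu')\ge\chi\Phi_{L,K}+\ln W-C\lambda|\partial M|-Cb|\partial M|^{1/2}.
\]
Now let $L\to\infty$ and use \eref{eq:rate}. The errors $C_b|M|K^{-2/3}$ and $Cb|\partial M|^{1/2}$ are $o(|\partial M|)$, because $|M|\le2n$ and $|\partial M|\ge n^{2/3}$. As $g(h)\ge0$ and $M\subset V$, this proves \eref{eq:insert}.

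\emph{Summing over regions.} Fix $V$ and the numbers $N_q$ for frequent $q$, and place the corresponding contours in decreasing order of size. A contour of size $q$ has a root site in $A$. This root lies in the part of $V$ that remains after the holes of the larger contours have been removed. The volume of that part is at most
\[
|M|+\sum_{q'\le q}N_{q'}q'^{3/2}\le2n+p\sqrt q\le8n\sqrt q .
\]
There are at most $C^q$ contours of size $q$ with a given root. Since $N_q\ge ne^{-bq/2}$, the number of choices at size $q$ is at most
\[
\frac{(8n\sqrt q\,C^q)^{N_q}}{N_q!}\le e^{(b/2+C)qN_q}.
\]

By \eref{eq:insert}, each edge of $\partial M$ carries a factor $e^{-(b-C\lambda)}$. The inner contours therefore contribute at most $\prod_{q\ge6}(1-e^{-bq/4})^{-1}\le2$. There are at most $2n$ choices of $y$.

Finally, an outer contour with $q$ edges contains an edge of the first coordinate axis within distance $q$ of the origin, so there are at most $C^q$ of them. The sum in the lemma is thus at most
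\[
4n\sum_{q\ge n^{2/3}}C^qe^{-(C_1-C)\lambda q},
\]
which is less than one if $C_1$ is large.
\end{proof}

The converse bound is needed only for boxes.

\begin{lemma}\label{lem:box}
Fix $\eta>0$, and let $\Lambda$ be a box made of blocks, whose sides tend to infinity with bounded ratios. Then eventually there is $k$ with $\big|k-\rho|\Lambda|\big|\le\eta|\Lambda|$ such that
\[
\sum e^{h_*k}w\ge\exp[-(b+C_2\lambda)|\partial\Lambda|].
\]
The sum is over closed chains in $\Lambda$ with $k$ monomers that occupy the whole outer layer of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\Omega(h)$ be the sum of $e^{hn}w\,e^{b|\partial\Lambda|}$ over such chains of all lengths. We first show that
\begin{equation}\label{eq:box}
\big|\ln\Omega(h)-g(h)|\Lambda|\big|\le B,\qquad B=C\lambda|\partial\Lambda| .
\end{equation}
For the upper bound, open each chain at a corner and apply Lemma~\ref{lem:tension}, noting that $V\subset\Lambda$ and $\partial V\supset\partial\Lambda$.

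For the lower bound, take $K>3|\Lambda|$ and a translation-invariant maximizer on a large torus with $L^{-3}\Phi_{L,K}\ge g(h)-1/|\Lambda|$. Its restriction to $\Lambda$ contains no closed trail. Make the outside of $\Lambda$ vacant, and apply Lemma~\ref{lem:complete} to the outer layer $S$ of blocks of $\Lambda$. This gives a random chain counted by $\Omega$. The estimates used in the immersion show that its entropy plus its mean log weight is at least $g(h)|\Lambda|-B$. The Gibbs variational principle then gives \eref{eq:box}.

Choose $t_0\in(0,1]$ with $g(h_*+t_0)\le(\rho+\eta/2)t_0$, and put $t=3B/(\eta|\Lambda|)$, which tends to zero. By convexity,
\[
\Omega(h_*+t)\ge e^{\rho t|\Lambda|-B}.
\]
Comparison with $\Omega(h_*)$ shows that lengths below $(\rho-\eta)|\Lambda|$ contribute at most $e^{\rho t|\Lambda|-2B}$ to this sum. Comparison with $\Omega(h_*+t_0)$ shows that lengths above $(\rho+\eta)|\Lambda|$ contribute at most $\exp[-t_0\eta|\Lambda|/2+o(|\Lambda|)]$.

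The remaining lengths thus carry at least half of $\Omega(h_*+t)$. Their contribution to $\Omega(h_*)$ is at least $\frac12e^{-B-t\eta|\Lambda|}=\frac12e^{-4B}$. Since there are at most $3|\Lambda|$ lengths, one of them contributes at least $e^{-5B}$.
\end{proof}

\subsection{The surface-attached globule}

We can now prove Theorem~\ref{thm:trail}. Take $C_0\ge2\max(C_1,C_2)$, and large enough for the assumption on $b/\lambda$. We use the notation $\tZ$, $\tQ$ with $h=h_*$, and constants may again depend on $\tau$, $\alpha$ and $\beta$.

\emph{Surface free energy.} Let $0\le\alpha\le\beta-\Delta$ and fix a small $\eta>0$. Since $a\le P_3$, \eref{eq:LW} and the inequality of arithmetic and geometric means give
\begin{align*}
&(b-C_1\lambda)|\partial V|-\alpha a\\
&\qquad\ge(\beta-\Delta)(P_1+P_2)+(\beta-\Delta-\alpha)P_3\\
&\qquad\ge\sigma(\beta-\Delta,\alpha)|V|^{2/3}.
\end{align*}
For chains with $|V|\ge n/(\rho+2\eta)$, apply Lemma~\ref{lem:tension} at $h=h_*$. For the others, apply it at $h=h_*+t_0$, where $g(h_*+t_0)\le(\rho+\eta)t_0$. We obtain
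\begin{equation}\label{eq:Zupper}
\tZ_n(\alpha)\le\exp\!\left[-\sigma(\beta-\Delta,\alpha)\Big(\frac{n}{\rho+2\eta}\Big)^{2/3}\right]+e^{-cn}.
\end{equation}

For the lower bound, take a box with a square base in the surface and a corner at the origin. Choose its volume asymptotic to $n/(\rho+2\eta)$, and the ratio of its height to its width asymptotic to $(\beta+\Delta-\alpha)/(\beta+\Delta)$. Open the chains of Lemma~\ref{lem:box} at the origin. They cover the base, so
\[
\ln\tZ_k(\alpha)\ge-\sigma(\beta+\Delta,\alpha)|\Lambda|^{2/3}-o(n^{2/3})
\]
for some $k$ with $0<n-k\le8\eta n$.

Lemma~\ref{lem:box}, applied to cubes of volume about $K/4$ with tolerance $1/4$, verifies the hypothesis of Lemma~\ref{lem:fill} with $\psi=CK^{-1/3}$. The missing $n-k$ monomers therefore cost at most $C(\eta n)^{2/3}+o(n^{2/3})$, with $C$ independent of $\eta$. Letting $\eta\to0$ here and in \eref{eq:Zupper} shows that $f(\alpha)=-h_*$ on $[0,\beta-\Delta]$. This proves parts (a) and (c).

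\emph{Lower bound on contacts.} We have $\sigma(\beta-\Delta,0)=3(\beta-\Delta)$ and $\sigma(\beta+\Delta,\alpha)\le3(\beta+\Delta)-\alpha$. For every $\alpha\ge7\Delta$, part (c) therefore gives
\[
\frac{Z_n(\alpha)}{Z_n(0)}\ge\frac{Z_n(7\Delta)}{Z_n(0)}\ge\exp\!\big[(\Delta-o(1))(n/\rho)^{2/3}\big].
\]
By \eref{eq:tails} with $\alpha'=0$, there is $c>0$ such that $\PP_\alpha(a\le cn^{2/3})\le e^{-cn^{2/3}}$ for large $n$.

\emph{Upper bound on contacts.} Let $0\le\alpha<\alpha_c$. Part (c) gives $\tZ_n(\alpha)\ge\tZ_n(0)\ge e^{-Cn^{2/3}}$. By \eref{eq:upper} and \eref{eq:tails} with $\alpha'=\alpha_c$,
\[
\PP_\alpha(a\ge n^{7/10})\le e^{-cn^{7/10}}.
\]
Put $P=n^{3/4}$. A chain with more than $P$ sites in one horizontal plane has $|\partial V|\ge2P$. By Lemma~\ref{lem:tension}, the chains of this kind with $a<n^{7/10}$ contribute at most $\exp[\alpha n^{7/10}-(\beta-\Delta)n^{3/4}]$ to $\tZ_n(\alpha)$, which is negligible.

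For the remaining chains, apply Lemma~\ref{lem:concat} at $\alpha_c$ with $j=0$, $J=2\lceil n^{1/50}\rceil$ and $r=\lceil n^{3/5}\rceil$. Bounding $\tZ_{Jn}(\alpha_c)$ by \eref{eq:upper}, we get
\[
\ln\tZ_n^P(\alpha_c)\le C\big(J^{-1/3}n^{2/3}+n^{3/5}\big)\ln n=o(n^{2/3}).
\]
So the probability that the chain is of this last kind and has $a\ge C'n^{2/3}$ is at most
\[
\exp\!\big\{-[(\alpha_c-\alpha)C'-C-o(1)]\,n^{2/3}\big\}.
\]
Taking $C'$ large completes part (b), including the statement about the mean, since $a\le n$.

\emph{Amplitude.} Let $\alpha=\beta/s$ and $u=\sqrt{\beta\Delta}$. For large $\beta/\Delta$, both $\alpha\pm u$ lie in $[0,\beta-\Delta]$. Replacing $\beta$ by $\beta\pm\Delta$ changes $\sigma$ by $O(\Delta)$ at these points and at $\alpha$, and
\[
\sigma(\beta,\alpha\pm u)=\sigma(\beta,\alpha)\mp u(1-1/s)^{-2/3}+O(\Delta).
\]
Inserting part (c) into \eref{eq:tails} with $\alpha'=\alpha\pm u$ shows that, with probability tending to one, $a/(n/\rho)^{2/3}$ is within $O(\Delta/u)$ of $(1-1/s)^{-2/3}$. This is part (d). \qed

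\section{Conclusion}

In this article we have proved that the surface-attached globule is a genuine phase of an undirected lattice polymer in three dimensions. For trails at low temperature, the number of surface contacts is of order $n^{2/3}$ on an interval of surface weights that ends exactly at the adsorption boundary. That boundary lies at $\kappa_c\asymp\omega$, which accounts for the energy ratio $s\approx1$ observed for SAWs in Ref.~\cite{Bradly2019}. The contact amplitude grows as $(1-1/s)^{-2/3}$ in the low-temperature limit. The revisit weight may be any positive constant, or may even vanish as a small power of $1/\omega$, in which case the density $\rho$ tends to one.

For strictly self-avoiding walks the result is weaker. We have shown that $\phi$ jumps on the adsorption boundary at every $\omega\ge1$, and that $\phi\le2/3$ below it when the polymer is dense. We have not proved that SAWs are dense at large $\omega$, nor the lower bounds on $\langle a\rangle$ and $\kappa_c$ of Theorem~\ref{thm:trail}. The missing step is a repair that creates few vacancies. A SAW alternates between the two sublattices, so closing its strands along a surface can force vacancies whose energy is comparable to the surface tension itself.

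Several questions remain for trails as well. Our constants are not optimized, and the theorem does not reach the moderate weights used in simulations. It does not distinguish extended from collapsed adsorbed films. It also leaves open the onset of the globule phase within $0\le\alpha\le7\Delta$, and the value of $\phi$ on the adsorption boundary itself.

\end{document}
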